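\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Thy}{\mathsf{T}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{defin}[therm]{Definition}
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\newtheorem{question}[therm]{Question}
\theoremstyle{remark}
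\newtheorem{remark}[therm]{Remark}

\begin{document}

\title{The decision problem for bounded abelian groups with a subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. Baur proved that the first order theory of $p^9$-bounded abelian groups with a distinguished subgroup is undecidable, whereas for $p^5$-bounded groups decidability follows from work of Richman and Walker. We prove that the theory is decidable in the tame case of $p^6$-bounded groups. Consequently, the theory of $m$-bounded abelian groups with a subgroup is decidable if and only if $m$ is not divisible by the seventh power of a prime. The main tool is the Rees construction for the filtered ring $\Z/p^6$, an analogue of Dugas's pull-up. It relates subgroups of groups of any cardinality to quasi-coherent sheaves on the weighted projective line of type $(2,3,6)$. Along the way we show that, over the corresponding canonical algebra, all nonzero modules of a given irrational slope are elementarily equivalent.
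\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be a positive integer. An $m$-bounded \emph{pair} $N=(U\subseteq M)$ consists of an abelian group $M$ with $mM=0$ and a subgroup $U$. We write $\Thy(m)$ for the set of first order sentences, in the language of groups with a predicate for $U$, that hold in all $m$-bounded pairs. For a prime $p$, there are three senses in which the $p^n$-bounded pairs may be under control.
\begin{itemize}
\item[(D1)] Every pair is a direct sum of finite pairs.
\item[(D2)] Every sentence that holds in some pair holds in a finite pair.
\item[(D3)] The theory $\Thy(p^n)$ is decidable.
\end{itemize}
The Baur--Monk theorem gives $(D1)\Rightarrow(D2)$, and one gets $(D2)\Rightarrow(D3)$ by listing proofs and finite pairs side by side.

For $n\leq 5$ all three properties hold, by the classification of Richman and Walker \cite{RW}. In 1976 Baur \cite{Ba2} showed that (D3) fails for $n\geq 9$. The bound can be lowered to $7$, an improvement which we believe is due to Butler (see \cite[Ch.~17]{P1}), and for $n\geq7$ the finite pairs are wild by Ringel and Schmidmeier \cite{RS1}. This leaves $n=6$, where Birkhoff \cite{Bi} found a one-parameter family of pairs. Ringel and Schmidmeier \cite{RS2} classified the finite-dimensional pairs of $k[z]/(z^6)$-modules, and Schlegel \cite{Sc} recently showed that their classification carries over to the finite $p^6$-bounded pairs. This does not answer the decision problem, because (D2) fails for $n=6$ (Remark~\ref{rem:fmp}). To our knowledge that problem has remained open, and our main result settles it.

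\begin{therm}\label{thm:main}
For every prime $p$, the theory $\Thy(p^6)$ is decidable. Consequently, $\Thy(m)$ is decidable if and only if $m$ is not divisible by the seventh power of a prime.
\end{therm}

The closest earlier result is Gregory's theorem \cite{Gr}, building on Harland and Prest \cite{HP}, that the theory of modules over a tubular algebra is decidable when the ground field is recursive and algebraically closed. Two things separate it from Theorem~\ref{thm:main}. Our residue field is finite, so sentences can count the elements of a definable quotient, and it is not enough to know whether that quotient vanishes. Moreover, $\Z/p^6$ is not an algebra over a field and has no useful grading, so the covering theory of \cite{RS2} is unavailable.

For the second difficulty we use Rees modules, which are analogous to a construction of Dugas \cite{Du}. To show that a module $N$ over a graded ring is gradable, he passes to its \emph{pull-up}, which has a copy of $N$ in each degree, and uses the vanishing of certain $\Ext^1$ groups to split off a bounded graded piece. Over $\Z/p^6$ the pull-up survives as a module over the Rees ring. It no longer splits, but it can be filtered by the shifts of a single graded pair $X$ over $\mathbb{F}_p[z]/(z^6)$, and we then call $N$ a \emph{lift} of $X$. The following statement takes the place of gradability.

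\begin{therm}[Theorem~\ref{thm:lift}, Proposition~\ref{prop:unique}]
Let $N$ be a $p^6$-bounded pair of any cardinality. After adding a projective pair, $N$ is a lift of a graded pair $X$ such that $\Ext^1(X,X(j))=0$ for all $j\geq1$. Such an $X$ has only one lift, up to isomorphism.
\end{therm}

Section 2 sets up pull-ups and lifts, and Section 3 proves this theorem using sheaves on a weighted projective line. In Section 4 we deduce Theorem~\ref{thm:main} from an approximation statement, which we reduce to a statement about indecomposable sheaves. Sheaves of irrational slope are treated in Section 5. The remaining ones lead to Pr\"ufer and adic modules and are treated in Section 6. Section 7 lists some questions that we leave open.

\section{Background on pairs and their pull-ups}

Put $R=\Z/p^6$ and $k=\mathbb{F}_p$. Unless we say otherwise, pairs are $p^6$-bounded and of arbitrary cardinality. A module over the ring $A$ of upper triangular $2\times2$ matrices over $R$ is a homomorphism $U\to M$ of $R$-modules, and we identify pairs with the $A$-modules for which this map is injective. The projective pairs are the direct sums of copies of $P_1=(0\subseteq R)$ and $P_2=(R\subseteq R)$. Since free $R$-modules are injective, a pair is projective exactly when $U$ and $M$ are free. Two pairs are \emph{stably isomorphic} if they become isomorphic after a projective pair is added to each.

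Let $B$ be the corresponding matrix ring over $k[z]/(z^6)$, graded by $\deg z=1$. A \emph{graded pair} is an inclusion of graded $k[z]/(z^6)$-modules that are nonzero in only finitely many degrees. The graded pairs form an extension-closed subcategory $\X$ of the category of graded $B$-modules and degree zero maps. The shift is given by $X(j)_i=X_{i+j}$.

One may view $\X$ as the category of bounded $6$-complexes of projective modules over the triangular matrix algebra $B_0$. Hence it is a Frobenius category \cite{IKM}, whose projective objects are the graded pairs with both terms free. We write $\D$ for its stable category and $[1]$ for the suspension, so that $\Ext^1(X,Y)=\D(X,Y[1])$. Two graded pairs are isomorphic in $\D$ if and only if they become isomorphic in $\X$ after projectives are added. If $X$ is concentrated in degrees $[a,b]$, then it embeds, with cokernel in $\X$, in a projective graded pair concentrated in degrees $[a-5,b]$. The latter can be taken finite if $X$ is finite.

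The \emph{Rees ring} is the graded ring $\tilde A=A[t,pt^{-1}]\subseteq A[t,t^{-1}]$, where $t$ is central of degree $-1$. We have $\tilde A/t\tilde A=B$, with $z$ the class of $pt^{-1}$. The \emph{pull-up} of an $A$-module $N$ is the graded $\tilde A$-module $N[t,t^{-1}]$. A \emph{lattice} in the pull-up is a graded submodule $L=\bigoplus_i N^it^{-i}$ with $N^i=N$ for $i\ll0$ and $N^i=0$ for $i\gg0$. Thus a lattice amounts to a finite decreasing filtration of $N$ by submodules with $pN^i\subseteq N^{i+1}$. The $B$-module $\bar L=L/tL$ is the associated graded module. The submodules $t^jL$ filter the pull-up, with layers $t^jL/t^{j+1}L\cong\bar L(j)$.

We call $N$ a \emph{lift} of a graded pair $X$ if $\bar L\cong X$ for some lattice $L$. A lift is always a pair, since a map of finitely filtered groups is injective whenever its associated graded map is.

\begin{lemma}\label{lem:lifts}
\begin{enumerate}
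\item Every pair is a lift of some graded pair.
\item Every graded pair $X$ has a lift $N$ such that $N$ is projective if and only if $X$ is.
\item Let $N_i$ be a lift of $X_i$ for each $i\in I$, where the $X_i$ are concentrated in a common interval. Then $\bigoplus N_i$ is a lift of $\bigoplus X_i$, and $\prod N_i/\U$ is a lift of $\prod X_i/\U$ for every ultrafilter $\U$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter $M$ by the subgroups $p^iM$ and $U$ by the subgroups $U\cap p^iM$.

(2) Write both terms of $X$ as direct sums of cyclic modules, with homogeneous generators $e_\lambda$ of degree $d_\lambda$ and annihilator $(z^{m_\lambda})$. The inclusion sends a generator $e_\lambda$ of the first term to a finite sum of nonzero elements $c_{\mu\lambda}z^{d_\lambda-d_\mu}e_\mu$ with $c_{\mu\lambda}\in k$. These lie in different summands, so each of them is killed by $z^{m_\lambda}$. Now replace $k[z]/(z^{m_\lambda})$ by $\Z/p^{m_\lambda}$, $z$ by $p$, and each $c_{\mu\lambda}$ by an integer representing it. The same formulas define a homomorphism of groups. Filter both groups by giving $p^je_\lambda$ the degree $d_\lambda+j$. The associated graded module is $X$, and the two groups are free over $R$ exactly when all $m_\lambda=6$.

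(3) If the interval is $[a,b]$, then all the filtrations start at $a$ and reach zero at $b+1$. Direct sums and ultraproducts are exact.
\end{proof}

We call a graded pair $X$ \emph{positively rigid} if $\Ext^1(X,X(j))=0$ for all $j\geq1$. This depends only on the isomorphism class of $X$ in $\D$. The next result is a standard lifting argument; compare \cite{ADS}.

\begin{propos}\label{prop:unique}
Let $X$ be positively rigid, and let $L$ and $L'$ be lattices in the pull-ups of $N$ and $N'$ with $\bar L=X=\bar L'$. Then every endomorphism of $X$ is induced by a map $N\to N'$ preserving the filtrations. Hence all lifts of $X$ are isomorphic, and if $Y\cong X$ in $\D$, then every lift of $Y$ is stably isomorphic to $N$.
\end{propos}

\begin{proof}
We first check that every exact sequence $0\to X(j)\to E\to L\to0$ of graded $\tilde A$-modules with $j\geq1$ splits. Since $t$ is injective on $L$ and kills $X(j)$, we have $tE\cap X(j)=0$. So $0\to X(j)\to E/tE\to X\to0$ is an exact sequence of $B$-modules, and it splits by hypothesis. The composite $E\to E/tE\to X(j)$ is the required retraction.

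An endomorphism of $X$ gives a map $g_1:L\to L'/tL'$. The kernel of $L'/t^{j+1}L'\to L'/t^jL'$ is $X(j)$, so we can lift $g_1$ successively to maps $g_j:L\to L'/t^jL'$. In any fixed degree, $t^jL'$ vanishes for large $j$. The $g_j$ therefore define a map $L\to L'$, and inverting $t$ turns it into a filtered map $N\to N'$.

A filtered map inducing the identity of $X$ is an isomorphism, because the filtrations are finite. Finally, suppose that $X\oplus Q\cong Y\oplus Q'$ with $Q,Q'$ projective. Choose projective lifts of $Q$ and $Q'$, and apply the uniqueness of lifts to the positively rigid graded pair $X\oplus Q$.
\end{proof}

\section{Graded pairs and sheaves}

Let $\XX$ be the weighted projective line over $k$ with weights $2,3,6$ at three rational points \cite{GL}, and put $\HH=\Qcoh\XX$. Degrees are normalized so that the canonical element $\vec c$ has degree $6$. The slope of a nonzero coherent sheaf is $\deg/\rk\in\mathbb{Q}\cup\{\infty\}$. For $w\in\mathbb{R}\cup\{\infty\}$, let $\mathbf p_w$ and $\mathbf q_w$ be the classes of indecomposable coherent sheaves of slope $<w$ and $>w$, respectively, and put
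$$\mathbf a_w=\mathbf p_w\cup\mathbf q_w[-1].$$
We say that $X\in D^b(\HH)$ \emph{has slope $w$} if $\Hom(K,X[s])=0$ for all $K\in\mathbf a_w$ and all $s\neq0$. For a sheaf this means $\Ext^1(\mathbf p_w,X)=0=\Hom(\mathbf q_w,X)$, which is the definition of Reiten and Ringel \cite{RR}.

We need the following known facts. The coherent statements go back to \cite{GL,LM}; see \cite[Ch.~8]{Ku} for arbitrary fields and \cite{AK2} for quasi-coherent sheaves.
\begin{itemize}
\item[(W1)] The category $\HH$ is hereditary, and it is generated by the line bundles of degree less than any given number. The canonical tilting bundle $T$ is a sum of line bundles with degrees in $[0,6]$. The algebra $C=\End T$ has global dimension $2$, and $\mathbf{R}\!\Hom(T,-)$ is an equivalence $D^b(\HH)\to D^b(\Mod C)$ taking $D^b(\coh\XX)$ onto the perfect complexes.
\item[(W2)] There is no nonzero map from an indecomposable coherent sheaf to one of smaller slope. The Serre functor of $D^b(\coh\XX)$ is $\tau[1]$, where $\tau$ is an autoequivalence of $\coh\XX$ preserving rank and degree. The Euler form satisfies $\langle x,x\rangle\geq0$ for all classes $x$, and $\langle E,E\rangle\leq1$ for indecomposable $E$. The Riemann--Roch formula reads
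$$\sum_{i=0}^5\langle\tau^iE,E'\rangle=\delta(E,E'),\qquad\text{where }\ \delta(E,E')=\rk E\,\deg E'-\deg E\,\rk E'.$$
\item[(W3)] Every element of $SL_2(\Z)$, acting on $(\rk,\deg)$, is induced by an autoequivalence of $D^b(\coh\XX)$. In particular, every rational number is the slope of an indecomposable bundle. For $w\in\mathbb{Q}$, some autoequivalence takes $\mathbf a_w$ onto $\mathbf a_\infty$. By \cite{Ri}, each of these autoequivalences agrees on objects with one that is defined on all of $D^b(\Mod C)\simeq D^b(\HH)$.
\item[(W4)] Every indecomposable object of $\HH$ has a slope in $\mathbb{R}\cup\{\infty\}$ (\cite[\S13]{RR}, \cite[\S7]{AK2}).
\end{itemize}
By (W1), each object of $D^b(\HH)$ is the sum of its shifted cohomology sheaves. Testing with line bundles of small degree then shows that an object which has a slope lies in $\HH$.

The connection between graded pairs and $\XX$ was found by Kussin, Lenzing and Meltzer \cite{KLM}. We use it in the following form.

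\begin{propos}\label{prop:chart}
There is a triangle equivalence $\D\simeq D^b(\HH)$ under which the finite graded pairs correspond, up to isomorphism, to the objects of $D^b(\coh\XX)$. Moreover, $X(6)\cong X[2]$ for all $X\in\D$.
\end{propos}

\begin{proof}
Let $\Gamma=k\mathbb{A}_2\otimes k\mathbb{A}_5$, the algebra of upper triangular $5\times5$ matrices over $B_0$. By \cite[Corollary 0.7]{IKM}, $\D$ is equivalent to the homotopy category of bounded complexes of projective $\Gamma$-modules, and finite objects correspond to perfect complexes. This category is $D^b(\Mod\Gamma)$, since $\Gamma$ has finite global dimension. The algebras $\Gamma$ and $C$ are derived equivalent (\cite{KLM}; see \cite{HIMO} for arbitrary fields), so (W1) applies. The last assertion is \cite[Theorem 0.2]{IKM}.
\end{proof}

We call any such equivalence a \emph{chart}, and once a chart is chosen we identify $\D$ with $D^b(\HH)$. The subcategory
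$$\M=\{X\in\D\mid \D(T,X[s])=0\ \text{for all}\ s\neq0\}$$
is then equivalent to $\Mod C$ by means of $G=\D(T,-)$.

Fix a chart. Call a nonzero $X\in\D$ \emph{aligned} if there are integers $d_i(X)$ with $X(i)\in\HH[d_i(X)]$ for $0\leq i\leq5$. In that case $d_i(X)$ is defined for all $i\in\Z$, and $d_{i+6}(X)=d_i(X)+2$. Decomposing an object according to the cohomology of $X,X(1),\dots,X(5)$ in turn, we see that every object of $\D$ is a finite direct sum of aligned objects. The \emph{height} of an aligned object is
$$h(X)=\Big\lfloor\tfrac12\big(d_0(X)+\dots+d_5(X)\big)\Big\rfloor.$$

\begin{lemma}\label{lem:height}
Let $X$ and $Y$ be aligned. Then $h(X(1))=h(X)+1$. If $\D(X,Y)\neq0$ then $h(X)\leq h(Y)$, and if $\Ext^1(X,Y)\neq0$ then $h(Y)\leq h(X)$. In particular, a finite sum of aligned objects of the same height is positively rigid.
\end{lemma}

\begin{proof}
The first claim follows from $d_6=d_0+2$. A nonzero map from $\HH[d]$ to $\HH[e]$ requires $e-d\in\{0,1\}$. So $\D(X,Y)\neq0$ gives $d_i(X)\leq d_i(Y)$ for all $i$, and $\D(X,Y[1])\neq0$ gives $d_i(Y)\leq d_i(X)$ for all $i$.
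\end{proof}

We can now find a good lattice in the pull-up. The method is that of elementary modifications, as in Langton's semistable reduction theorem \cite{La}.

\begin{therm}\label{thm:lift}
For every pair $N$ there is a projective pair $P$ such that $N\oplus P$ is a lift of a positively rigid graded pair $X$. If $N$ is not projective and has a local endomorphism ring, then $X$ is indecomposable in $\D$.
\end{therm}

\begin{proof}
Let $\D_{[a,b]}$ consist of the finite sums of aligned objects with heights in $[a,b]$. This class is closed under extensions. Indeed, let $Y$ be an aligned summand of an extension $E$. By Lemma~\ref{lem:height}, $h(Y)>b$ would give $\D(Y,E)=0$, and $h(Y)<a$ would give $\D(E,Y)=0$.

By Lemma~\ref{lem:lifts}, the pull-up of $N$ contains a lattice $L$ such that $\bar L$ is a graded pair, lying in some $\D_{[a,b]}$. Suppose that $a<b$. After adding a projective pair to $N$, we may assume that $\bar L=X'\oplus X''$ in $\X$, with $X'\in\D_{[a+1,b]}$ and $X''\in\D_{[a,a]}$. Let $L'\subseteq L$ be the preimage of $X'$. It contains $tL$, so it is a lattice. We have $L'/tL=X'$ and $tL/tL'\cong(L/L')(1)\cong X''(1)$, and hence an exact sequence
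$$0\to X''(1)\to\bar L'\to X'\to0.$$
Thus $\bar L'$ is a graded pair in $\D_{[a+1,b]}$. After $b-a$ steps we reach a graded pair $X\in\D_{[b,b]}$, and this is positively rigid.

For the second statement, let $X\cong X_1\oplus X_2$ in $\D$, and choose lifts $N_1,N_2$ as in Lemma~\ref{lem:lifts}(2). By Proposition~\ref{prop:unique}, $N$ is stably isomorphic to $N_1\oplus N_2$. Modulo the maps that factor through projectives, the endomorphism ring of $N$ is still local. So exactly one of the $N_i$ is projective, and therefore exactly one of the $X_i$ is zero in $\D$.
\end{proof}

It remains to record how these notions behave under ultraproducts. We only take ultraproducts of graded pairs that are concentrated in a common interval.

\begin{lemma}\label{lem:ultra}
\begin{enumerate}
\item If $E$ is a finite graded pair, then $\D(E,-)$ commutes with ultraproducts. In particular, $\M$ is closed under ultraproducts and $G$ commutes with them.
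\item If $X$ is indecomposable in $\D$, then every ultrapower of $X$ is positively rigid.
\item For each chart there is an interval $[a,b]$ such that every object of $\M\cap D^b(\coh\XX)$ is represented by a finite graded pair concentrated in degrees $[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Embed $E$ in a finite projective graded pair $Q$, with cokernel in $\X$. Then $\D(E,-)$ is the cokernel of $\Hom_\X(Q,-)\to\Hom_\X(E,-)$, and both functors commute with ultraproducts because $E$ and $Q$ are finitely presented.

(2) The object $X$ is aligned. By (W4), each of the indecomposable sheaves $X(i)[-d_i(X)]$ has a slope. This property is expressed by the vanishing of $\D(E,X)$ for certain finite graded pairs $E$, so by (1) it passes to an ultrapower $X^*$. Hence $X^*(i)\in\HH[d_i(X)]$ for all $i$, and Lemma~\ref{lem:height} applies.

(3) Represent the indecomposable summands of $T$ by finite graded pairs. As $C$ has global dimension $2$, each object in question is obtained from finite sums of these by forming two cones. Each cone lengthens the interval by at most $5$.
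\end{proof}

\section{Baur's decision problem}

We refer to \cite{P1,P2} for the model theory of modules. A \emph{pp-quotient} $\varphi/\psi$ is given by positive primitive formulas such that $\psi$ implies $\varphi$. Its \emph{invariant} in a module $N$ is the index $|\varphi(N)/\psi(N)|\in\{1,2,\dots,\infty\}$, and invariants are multiplicative on direct sums. We use three theorems, which apply both to pairs and to $C$-modules.
\begin{itemize}
\item[(M1)] (Baur--Monk) Every sentence is equivalent to a Boolean combination of statements $|\varphi/\psi|\geq m$.
\item[(M2)] (Ziegler \cite{Zi}) Every module is elementarily equivalent to a direct sum of indecomposable pure-injective modules, and these have local endomorphism rings.
\item[(M3)] (Keisler--Shelah \cite{Sh}) Elementarily equivalent structures have isomorphic ultrapowers.
\end{itemize}
We write $\equiv$ for elementary equivalence. A pp-quotient for pairs is \emph{stable} if it vanishes on $P_1$ and $P_2$. A \emph{stable sentence} is a Boolean combination of statements $|\varphi/\psi|\geq m$ with $\varphi/\psi$ stable. Stably isomorphic pairs satisfy the same stable sentences.

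\begin{defin}
Let $N_0=(U_0\subseteq M_0)$ be an inclusion of finitely generated $R[y]$-modules, and let $\hat V$ be one of
$$R[[y]],\qquad R((y)),\qquad R((y))/R[[y]].$$
We write $N_0\otimes\hat V$ for the pair formed by $M_0\otimes_{R[y]}\hat V$ and the image of $U_0\otimes_{R[y]}\hat V$. A {\bf standard pair} is a finite direct sum of pairs of this kind.
\end{defin}

Finite pairs are standard: let $y$ act as zero and take $\hat V=R[[y]]$. Our substitute for (D2) is the following.

\begin{propos}\label{prop:approx}
A stable sentence that holds in some pair holds in a standard pair.
\end{propos}

The proof begins at the end of this section and is completed in Section 6. First we explain how the proposition yields Theorem~\ref{thm:main}. A \emph{rank sentence} is a Boolean combination of statements $|p^5U|\geq m$ and $|p^5(M/U)|\geq m$.

\begin{lemma}\label{lem:stable}
Modulo $\Thy(p^6)$, every sentence is equivalent to a finite disjunction of sentences $\sigma\wedge\kappa$, with $\sigma$ a stable sentence and $\kappa$ a rank sentence. If each of $\sigma$ and $\kappa$ holds in some pair, then so does $\sigma\wedge\kappa$.
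\end{lemma}

\begin{proof}
Call a pair \emph{reduced} if $p^5U=0$ and $p^5M\subseteq U$. Every $R$-module is the sum of a free module and a module killed by $p^5$. The free part of $U$ is injective and the free part of $M/U$ is projective, so we can split them off in turn. This gives
$$N=N'\oplus P_1^{(a)}\oplus P_2^{(b)}$$
with $N'$ reduced, $p^5(M/U)\cong k^{(a)}$ and $p^5U\cong k^{(b)}$. Stable sentences depend only on $N'$ and rank sentences only on $a$ and $b$, which proves the second statement.

We claim that every pp-quotient $\varphi/\psi$ can be refined to a finite chain in which each step is stable or vanishes on all reduced pairs. We use induction on the invariant of $\varphi/\psi$ in $P_1\oplus P_2$. If this is not $1$, choose a tuple $\bar r\in\varphi(P_i)\setminus\psi(P_i)$. If $i=1$, let $\theta(\bar x)$ be the formula $\exists v\,(\bar x=\bar rv)$, and obtain $\theta'$ by adding the condition $p^5v\in U$. If $i=2$, let $\theta(\bar x)$ be $\exists v\,(v\in U\wedge\bar x=\bar rv)$, and obtain $\theta'$ by adding the condition $p^5v=0$. In both cases $1\mapsto v$ defines a morphism from $P_i$, so $\theta$ implies $\varphi$. Consider the chain
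$$\psi\ \leq\ \psi+\theta'\ \leq\ \psi+\theta\ \leq\ \varphi.$$
The middle step vanishes on reduced pairs. It is nonzero on $P_i$, since $\theta'(P_i)=pR\bar r$ and $\bar r\notin\psi(P_i)+pR\bar r$. So the induction hypothesis applies to the outer steps, and the claim follows.

Thus the invariant of $\varphi/\psi$ in $N'$ is a product of finitely many stable invariants of $N$. Its invariant in $P_1^{(a)}\oplus P_2^{(b)}$ is $c_1^ac_2^b$ for fixed positive integers $c_1,c_2$. Hence $|\varphi/\psi|\geq m$ is a Boolean combination of stable sentences and rank sentences. Now apply (M1).
\end{proof}

\begin{lemma}\label{lem:buchi}
There is an algorithm which, given a sentence and finite presentations of the data defining a standard pair, decides whether the sentence holds in that pair.
\end{lemma}

\begin{proof}
Encode an element of $R((y))$ by the finitely many subsets of $\Z$ on which its coefficients take the various values in $R$. Being such a code, addition, multiplication by $y$ and membership in $R[[y]]$ are all definable in the monadic second order language of $(\Z,<,0)$. The group $M_0\otimes\hat V$ is the cokernel of a matrix over $R[y]$ acting on tuples from $\hat V$, and its subgroup is the image of a second such matrix. So a sentence about a standard pair translates effectively into a monadic second order sentence about $(\Z,<,0)$. The truth of the latter is decidable by B\"uchi's theorem \cite{Bu}, after identifying $\Z$ with two copies of $\mathbb{N}$.
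\end{proof}

For completeness we also prove undecidability at $p^7$. We claim no novelty here: the construction is modeled on the wild family in \cite{RS1}, which extends Birkhoff's family.

\begin{lemma}\label{lem:seven}
The theory $\Thy(p^7)$ is undecidable.
\end{lemma}

\begin{proof}
Let $V$ be a $k$-vector space with an endomorphism $\phi$ and a subspace $V'$. Write $V=F/pF$, where $F$ is free abelian on a basis of $V$ that extends a basis of $V'$, and lift $\phi$ to an endomorphism $\Phi$ of $F$. Put $M'=F/p^6F\oplus F/p^4F\oplus F/p^2F$, and let $a,b,c:F\to M'$ be the maps onto the three summands. Let $U$ consist of the elements
$$u(f,g)=p^2a(f)+pb(f)+c(f)+p^2b(g)+pc(\Phi g),\qquad f,g\in F.$$
Obtain $M$ from $M'$ by enlarging the cyclic summand generated by $a(e)$ to a cyclic group of order $p^7$, for each basis element $e$ of $V'$. Then $M'=\{x\in M\mid p^6x=0\}$ is definable. We identify $V$ with $p^5M'$ through $p^5a$, and then $V'=p^6M$.

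We claim that $\phi(v_1)=v_2$ if and only if there are $u_1,u_2,u\in U$ with
$$p^3u_1=v_1,\quad p^3u_2=v_2,\quad p^2u=0,\quad p^2u_1-pu\in p^4M',\quad u-pu_2\in p^2M'.$$
Write $u_i=u(f_i,g_i)$ and $u=u(f,g)$. The first two conditions say that $f_i$ represents $v_i$, and the third says that $f\in p^2F$. Given these, the fourth says that $p^3b(f_1-g)=0$ and the fifth that $pc(\Phi g-f_2)=0$. This proves the claim.

Now let $V'$ be any vector space with two endomorphisms $\alpha,\beta$. Take $V=V'\oplus V'$, with $V'$ as the first summand, and $\phi(v,v')=(\alpha v',v+\beta v')$. Then $V=V'\oplus\phi V'$ and $\phi^2v=\alpha v+\phi\beta v$ for $v\in V'$, so $\alpha$ and $\beta$ are definable. Thus one fixed list of formulas interprets all $k\langle\alpha,\beta\rangle$-modules in $p^7$-bounded pairs. The theory of these modules is finitely axiomatized and undecidable (\cite{Ba1}, \cite[Ch.~17]{P1}), and the lemma follows.
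\end{proof}

\begin{remark}\label{rem:fmp}
For $V'=0$ the pair constructed from $(V,\phi)$ is $p^6$-bounded. The sentence saying that the above formula defines an injective, non-surjective endomorphism of $p^5M$ therefore holds in some $p^6$-bounded pair, but in no finite one.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The theory $\Thy(p^6)$ is finitely axiomatized, so its members can be listed. Stability of a pp-quotient can be checked in the finite pairs $P_1$ and $P_2$. Given a sentence, we can therefore find an equivalent disjunction as in Lemma~\ref{lem:stable} by searching through proofs. Satisfiability of a rank sentence is decided by inspection. For a stable sentence $\sigma$, we search simultaneously for a proof of $\neg\sigma$ and, using Lemma~\ref{lem:buchi}, for a standard pair satisfying $\sigma$. By Proposition~\ref{prop:approx}, exactly one search succeeds. So satisfiability is decidable, and hence so is $\Thy(p^6)$.

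If $m'$ divides $m$, then $\Thy(m')$ is obtained from $\Thy(m)$ by adding one axiom. Thus $\Thy(p^n)$ is decidable for $n\leq6$, and by Lemma~\ref{lem:seven}, $\Thy(m)$ is undecidable when $p^7$ divides $m$. In the remaining cases $\Thy(m)$ is decidable by the Feferman--Vaught theorem \cite{FV}, since an $m$-bounded pair is the product of its primary components.
\end{proof}

We turn to Proposition~\ref{prop:approx}. Lifts allow us to move the problem to $C$-modules.

\begin{defin}
An indecomposable object $X\in\D$ is {\bf approximable} if, for some chart, $X\in\M$ and $GX\equiv\prod GX_i/\U$, where the $X_i\in\M$ are graded pairs that are concentrated in a common interval and have standard lifts.
\end{defin}

\begin{lemma}\label{lem:transfer}
If every indecomposable object of $\D$ is approximable, then Proposition~\ref{prop:approx} holds.
\end{lemma}

\begin{proof}
A stable sentence involves finitely many stable invariants, and depends only on their values truncated at some number $m$. Say that two pairs \emph{agree} if these truncated values coincide. Agreement is compatible with direct sums, and every direct sum agrees with a finite subsum. By (M2), it is enough to show that a pair $N$ with a local endomorphism ring agrees with a standard pair. We may assume that $N$ is not projective.

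By Theorem~\ref{thm:lift}, some $N\oplus P$ is a lift of a graded pair $X$ that is indecomposable in $\D$. Choose a chart, graded pairs $X_i$ and an ultrafilter $\U$ as in the definition, and let $N_i$ be a standard lift of $X_i$. Then $N'=\prod N_i/\U$ is a lift of $X'=\prod X_i/\U$. By Lemma~\ref{lem:ultra}(1), $X'\in\M$ and $GX'\equiv GX$.

By (M3) there is an ultrapower functor $(-)^*$ with $G(X^*)\cong(GX)^*\cong(GX')^*\cong G(X'^*)$. Both $X^*$ and $X'^*$ lie in $\M$, so they are isomorphic in $\D$. They are positively rigid by Lemma~\ref{lem:ultra}(2). Hence their lifts $(N\oplus P)^*$ and $N'^*$ are stably isomorphic, by Proposition~\ref{prop:unique}. So $N$ agrees with $N'$, and by \L o\'s's theorem it agrees with some $N_i$.
\end{proof}

\section{Irrational slopes}

Fix a chart and an irrational number $w$. Over an algebraically closed field, Harland and Prest \cite{HP} determined which pp-quotients are nonzero on some module of slope $w$. We need to know their size on every such module.

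The finite direct sums of objects of $\mathbf a_w$ form the heart $\A$ of a bounded t-structure on $D^b(\coh\XX)$, obtained by tilting $\coh\XX$ at the torsion pair given by $\mathbf q_w$ and $\mathbf p_w$. For elliptic curves these hearts were studied by Polishchuk \cite{Po}. Every indecomposable object of $D^b(\coh\XX)$ is a shift of an object of $\mathbf a_w$. The additive function
$$\rho=w\cdot\rk-\deg$$
is positive on the nonzero objects of $\A$. Since $\tau\A=\A$, Serre duality shows that $\Hom(K,Y[s])=0$ for $K,Y\in\A$ and $s\neq0,1$. For $K,Y\in\mathbf a_w$, comparing slopes and using Serre duality gives
\begin{equation}\label{eq:sign}
\delta(K,Y)<0\ \Rightarrow\ \Hom(K,Y)=0,\qquad\delta(K,Y)>0\ \Rightarrow\ \Ext^1(K,Y)=0.
\end{equation}

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item For every $\epsilon>0$, the objects $Y\in\mathbf a_w$ with $\rho(Y)<\epsilon$ generate $D^b(\coh\XX)$ as a thick subcategory.
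\item For every $K\in\mathbf a_w$ there is an $\epsilon>0$ such that each $Y\in\mathbf a_w$ with $\rho(Y)<\epsilon$ is a quotient or a subobject in $\A$ of a finite sum of copies of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consecutive convergents of $w$ give a positively oriented basis $v_1,v_2$ of $\Z^2$ with $|\rho(v_i)|<\epsilon/7$. By (W3) there is an autoequivalence $\alpha$ sending $(1,0)$ to $v_1$ and $(0,1)$ to $v_2$. The indecomposable summands of $\alpha T$ have $(\rk,\deg)=v_1+dv_2$ with $0\leq d\leq6$. So they are shifts of objects of $\mathbf a_w$ with $\rho<\epsilon$, and they generate.

(2) Let $E,E'\in\mathbf a_w$. By Serre duality and the Cauchy--Schwarz inequality for the semidefinite form in (W2),
$$|\langle E,E'\rangle-\langle\tau^{-1}E,E'\rangle|=|\langle E,E'\rangle+\langle E',E\rangle|\leq2.$$
Applying this to the objects $\tau^iE$ and using Riemann--Roch, we get $|\delta(E,E')-6\langle E,E'\rangle|\leq30$.

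The linear forms $\rho$ and $\delta(K,-)$ on $\mathbb{R}^2$ are independent, since only the second vanishes at $K$. So only finitely many points of $\Z^2$ satisfy $|\rho|\leq1$ and $|\delta(K,-)|\leq30$. Hence there is an $\epsilon>0$ such that $|\delta(K,Y)|>30$ for all $Y\in\mathbf a_w$ with $\rho(Y)<\epsilon$. Call such $Y$ \emph{small}. If $Y$ is small, then $\delta(K,Y)$, $\langle K,Y\rangle$ and $\langle Y,K\rangle$ are nonzero, and the indecomposable summands of all subquotients of $Y$ are small.

Let $Y$ be small with $\delta(K,Y)>0$, and let $I\subseteq Y$ be the image of the evaluation map $\Hom(K,Y)\otimes K\to Y$. Each indecomposable summand of $I$ is small and receives a nonzero map from $K$, so $\Ext^1(K,I)=0$ by \eqref{eq:sign}. As $\Hom(K,I)=\Hom(K,Y)$, it follows that $\Hom(K,Y/I)=0$. Also $\Ext^1(K,Y/I)$ is a quotient of $\Ext^1(K,Y)=0$. Thus $\langle K,-\rangle$ vanishes on every summand of $Y/I$, which forces $Y/I=0$.

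If instead $\delta(Y,K)>0$, let $I$ and $J$ be the image and kernel of the universal map from $Y$ to a finite sum of copies of $K$. In the same way $\Ext^1(I,K)=0$, then $\Hom(J,K)=0=\Ext^1(J,K)$, and so $J=0$.
\end{proof}

\begin{propos}\label{prop:irrational}
Let $X\neq0$ have slope $w$. Then $\Hom(K,X)$ is infinite for every nonzero $K\in\A$. If $w>6$, then $X\in\M$, and up to elementary equivalence $GX$ depends only on $w$.
\end{propos}

\begin{proof}
By the definition of slope, $\Hom(-,X)$ is exact on $\A$. So $\ell(K)=\dim_k\Hom(K,X)\in\mathbb{N}\cup\{\infty\}$ is additive on short exact sequences. Suppose that $\ell(K)=0$ for some $K\in\mathbf a_w$. By Lemma~\ref{lem:small}(2), $\Hom(Y,X[s])=0$ for all $s$ whenever $Y\in\mathbf a_w$ and $\rho(Y)$ is small enough. Part (1) then gives $\Hom(T,X[s])=0$ for all $s$, contradicting $X\neq0$. Hence $\ell$ is positive on all nonzero objects.

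Suppose that $\ell$ is finite on some nonzero object, and choose such an object $K$ with $\ell(K)$ minimal. Then $K$ is simple in $\A$. By Lemma~\ref{lem:small}, there is a $Y\in\mathbf a_w$ with $\rho(Y)<\rho(K)$ and a nonzero map $K\to Y$ or $Y\to K$. The first would be a monomorphism and the second an epimorphism. Either way $\rho(K)\leq\rho(Y)$, a contradiction.

If $w>6$, the summands of $T$ lie in $\mathbf p_w$, so $X\in\M$. Every pp-quotient for $C$-modules is isomorphic to a functor $\coker\Hom_C(f,-)$, for a map $f$ between finitely generated modules \cite[\S10.2]{P2}. View $f$ as a map in $D^b(\coh\XX)$, and write $H^0$ for cohomology with respect to $\A$. The truncation triangles give isomorphisms $\Hom(E,X)\cong\Hom(H^0E,X)$, natural in $E$. So the value of the pp-quotient at $GX$ is $\Hom(\ker H^0f,X)$. This is zero if $H^0f$ is a monomorphism and infinite otherwise, whichever $X$ we take. Now apply (M1).
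\end{proof}

\begin{coro}\label{cor:irrational}
An indecomposable sheaf $X$ of irrational slope is approximable.
\end{coro}

\begin{proof}
After composing the chart with a line bundle twist, we may assume that the slope is $w>6$. Choose indecomposable bundles $X_1,X_2,\dots$ whose slopes exceed $6$ and converge to $w$. They lie in $\M$. By Lemma~\ref{lem:ultra}(3), we can represent them by finite graded pairs concentrated in a common interval. Their lifts are finite, hence standard.

Let $X'=\prod X_i/\U$ with $\U$ nonprincipal. For each $K\in\mathbf a_w$, (W2) shows that $\Hom(K,X_i[s])=0$ for all $s\neq0$ once $i$ is large. So $X'$ has slope $w$, by Lemma~\ref{lem:ultra}(1). It is nonzero, since $GX'\cong\prod GX_i/\U$ is. Proposition~\ref{prop:irrational} gives $GX\equiv GX'$.
\end{proof}

\section{Pr\"ufer and adic modules}

We now consider sheaves of slope $\infty$ with respect to a fixed chart. They lie in $\M$, since $T$ is a vector bundle. Let $\mathcal K$ be the sheaf of rational functions. The pure-injective modules that occur have been classified over any field.

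\begin{therm}[{\cite[\S6]{AK1}; see also \cite{KL}}]\label{thm:AK}
The $C$-modules $GX$, with $X$ of slope $\infty$, form a class closed under elementary equivalence and direct summands. Its indecomposable pure-injective members are the following, where $E$ and the $E_j$ are indecomposable sheaves of finite length.
\begin{enumerate}
\item The modules $GE$.
\item The Pr\"ufer modules $\varinjlim GE_j$, for chains of proper monomorphisms $E_j\to E_{j+1}$. Each is determined by the common socle of the $E_j$.
\item The adic modules $\varprojlim GE_j$, for chains of proper epimorphisms $E_{j+1}\to E_j$. Each is determined by the common top of the $E_j$.
\item The generic module $G\mathcal K$.
\end{enumerate}
\end{therm}

The infinite modules in this list come from families over $k[y]$. Proposition~\ref{prop:unique} lets us lift such a family, together with its parameter, to $R[y]$.

\begin{propos}\label{prop:prufer}
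There is an interval such that each module in Theorem~\ref{thm:AK}(1)--(4) is elementarily equivalent to $GY$ for some graded pair $Y\in\M$ that is concentrated in this interval and has a standard lift.
\end{propos}

\begin{proof}
Let $[a,b]$ be as in Lemma~\ref{lem:ultra}(3). We show that $[a-5,b]$ will do. This is clear for the modules in (1).

We begin with the sheaves. Take a closed point $x$ of the underlying projective line, defined by an irreducible binary form $u$ of degree $n$, and a form $v$ of degree $n$ coprime to $u$. Let $\LL$ be a line bundle such that $\LL'=\LL(-n\vec c)$ has degree greater than $6$. Then $\LL,\LL'\in\M$, and $u,v$ are maps $\LL'\to\LL$. For a $k[y]$-module $V$ there is an exact sequence
\begin{equation}\label{eq:Z}
0\longrightarrow\LL'\otimes_kV\xrightarrow{\ u\otimes1-v\otimes y\ }\LL\otimes_kV\longrightarrow Z(V)\longrightarrow0,
\end{equation}
in which $Z(V)=\LL\otimes f^*\tilde V$. Here $f=u/v:\XX\to\mathbb{P}^1$ is flat, $\tilde V$ is the direct image on $\mathbb{P}^1$ of the sheaf defined by $V$ on the affine line, and \eqref{eq:Z} is obtained from the usual resolution $0\to\mathcal O(-1)\otimes V\to\mathcal O\otimes V\to\tilde V\to0$.

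Thus $Z$ is exact and $Z(k(y))\cong\mathcal K$. The subsheaf $Z(k[y])$ of $\mathcal K$ is torsion-free of rank one, so it is indecomposable. The sheaf $Z(k[y]/(y^j))$ is the cokernel of $u^j:\LL(-jn\vec c)\to\LL$, which is indecomposable of finite length and supported at $x$. As $x$ and $\LL$ vary, every simple sheaf occurs as the top of these cokernels, and also as their socle.

By \eqref{eq:Z}, we have $Z(V)\in\M$ and $GZ(V)\cong W\otimes_{k[y]}V$, where $W=GZ(k[y])$ is finitely generated over $k[y]$. So every adic module has the form $GZ(k[[y]])$, and every Pr\"ufer module has the form $GZ(k((y))/k[[y]])$. The module $GZ(k((y)))$ is a direct sum of copies of $G\mathcal K$. It is elementarily equivalent to $G\mathcal K$, because the pp-quotients of $G\mathcal K$ are vector spaces over the infinite field $k(y)$. It therefore suffices to represent $Z(V)$ by a suitable graded pair when $V=\hat V/p\hat V$, with $\hat V$ one of the three modules in the definition of a standard pair.

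Represent $\LL'$ and $\LL$ by finite graded pairs $E'$ and $E$ concentrated in degrees $[a,b]$, and represent $u,v$ by maps $E'\to E$ in $\X$. Choose an embedding $\iota:E'\to Q$ with cokernel in $\X$, where $Q$ is finite, projective and concentrated in degrees $[a-5,b]$. Define
$$Y(V)=\coker\Big((u\otimes1-v\otimes y,\ \iota\otimes1):\ E'\otimes_kV\to(E\oplus Q)\otimes_kV\Big).$$
This is an extension of $(Q/E')\otimes V$ by $E\otimes V$. So it is a graded pair concentrated in degrees $[a-5,b]$, and it is a cone of $u\otimes1-v\otimes y$ in $\D$. A chart is additive and preserves coproducts, so $Y(V)\cong Z(V)$ in $\D$. Moreover, $Y_0=Y(k[y])$ is finitely generated and free over $k[y]$, and $Y(V)=Y_0\otimes_{k[y]}V$.

Since $Y_0\cong Z(k[y])$ is indecomposable in $\D$, it is positively rigid by Lemma~\ref{lem:height}. Let $N_0$ be a lift of $Y_0$. By Proposition~\ref{prop:unique}, the endomorphism $y$ of $Y_0$ is induced by a filtered endomorphism of $N_0$. This makes both terms of $N_0$ into $R[y]$-modules with finite filtrations whose layers are free $k[y]$-modules of finite rank. In particular, they are finitely generated. As $\hat V$ is flat over $R$, we have
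$$\Tor_1^{R[y]}(k[y],\hat V)=\Tor_1^R(k,\hat V)=0.$$
So tensoring with $\hat V$ turns the filtration of $N_0$ into a filtration of $N_0\otimes_{R[y]}\hat V$, whose associated graded module is $Y_0\otimes_{k[y]}V=Y(V)$. Hence $N_0\otimes_{R[y]}\hat V$ is a lift of $Y(V)$, and it is a standard pair.
\end{proof}

\begin{coro}\label{cor:rational}
An indecomposable sheaf $X$ with slope in $\mathbb{Q}\cup\{\infty\}$ is approximable.
\end{coro}

\begin{proof}
By (W3) we may change the chart so that $X$ has slope $\infty$. By (M2), Theorem~\ref{thm:AK} and Proposition~\ref{prop:prufer}, we have $GX\equiv\bigoplus_\lambda GY_\lambda$, where the $Y_\lambda\in\M$ are concentrated in a common interval and have standard lifts. Finite sums of the $Y_\lambda$ have the same properties. By (M1), a direct sum is elementarily equivalent to an ultraproduct of its finite subsums.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
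Let $X\in\D$ be indecomposable. After composing a chart with a power of the suspension, we may assume that $X$ is a sheaf. It has a slope by (W4), so it is approximable by Corollary~\ref{cor:irrational} or Corollary~\ref{cor:rational}. Now apply Lemma~\ref{lem:transfer}.
\end{proof}

\section{Some open questions}

Our algorithm consists of two searches, and the proof that one of them stops passes through ultrapowers. It gives no estimate of the running time.

\begin{question}
Is there a primitive recursive decision procedure for $\Thy(p^6)$?
\end{question}

By Remark~\ref{rem:fmp}, the finite pairs have a strictly larger theory than $\Thy(p^6)$. Our argument does not apply to it, because we have no way of listing the sentences that hold in all finite pairs.

\begin{question}
Is the theory of the finite $p^6$-bounded pairs decidable?
\end{question}

One can also bound the subgroup separately. The subgroups in Lemma~\ref{lem:seven} are $p^4$-bounded. Over $k[z]/(z^7)$, the pairs with $z^3U=0$ are still tame \cite{Sm}, but their graded versions do not form a Frobenius category, so Section 3 does not cover them.

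\begin{question}
Is the theory of $p^7$-bounded abelian groups with a $p^3$-bounded subgroup decidable?
\end{question}

\end{document}
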